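\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Shift}{\operatorname{Shift}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Fp}{\mathbb{F}_p}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Optimal Symbol Length Bounds in Milnor $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a prime $p$, a power $q$ of $p$ and integers $m\geq 1$ and $n\geq 2$, we study the classes in $K_nF/p^mK_nF$ whose image in $K_nF/p^mqK_nF$ is one symbol. In every characteristic we construct such a class of symbol length exactly $q^{n-1}$. Consequently, Chapman's bound $2^{n-1}$ for $q=2$ is optimal for all $m$ and $n$, and so is Matzri's bound $p^{n-1}$ for $q=p$ over $p$-special fields. In characteristic $p$ we prove the matching upper bound $q^{n-1}$ for every $q$, over all fields if $p\leq 3$ and over $p$-special fields in general. Lastly, we show that for $q=n=3$ the optimal bound is $9$.
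\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field with a primitive $r$th root of unity $\rho$. Two elements $\alpha,\beta\in F^\times$ determine the symbol algebra $(\alpha,\beta)_{r,F}$, with generators $x,y$ and relations $x^r=\alpha$, $y^r=\beta$, $yx=\rho xy$. By \cite{MS}, this construction identifies $K_2F/rK_2F$ with ${_rBr}(F)$. Tignol \cite{Tignol} showed that $q$ symbol algebras of degree $r$ suffice to express a class in ${_rBr}(F)$ which is represented by one symbol algebra of degree $qr$.

The same problem can be posed in every degree $n$. Let $q$ be a power of a prime $p$, and suppose that $\chr(F)=p$ or that $F$ contains a primitive $p^mq$th root of unity. How many symbols are needed for a class in $K_nF/p^mK_nF$ that becomes one symbol in $K_nF/p^mqK_nF$? For $q=2$, Chapman \cite[Theorem 3.1]{Chapman} proved that $2^{n-1}$ are enough, and for $q=n=3$ he obtained the bound $30$. For $q=p$, Matzri \cite{Matzri} proved the bound $p^{n-1}$ over $p$-special fields of characteristic $0$, and he also treated $n\leq 3$ without this restriction on the field. Related bounds appear in \cite{CKM} for Kato--Milne cohomology and in \cite{BCL} for sums of symbols in characteristic $2$. All of these are upper bounds. To our knowledge, it was not known whether exponential growth in $n$ really occurs.

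We show that for all $q$, $m$ and $n$, and in every characteristic, there is a class of this kind whose symbol length is exactly $q^{n-1}$, and stays so under extensions of degree prime to $p$ (Theorems \ref{upperp}, \ref{lowerp} and \ref{lower}). In particular, the optimal bound in Chapman's theorem is $2^{n-1}$, and the optimal bound in Matzri's theorem is $p^{n-1}$ (Corollary \ref{optimal}). In characteristic $p$ we also extend the upper bound to all $q$: the symbol length is at most $q^{n-1}$ whenever $p\leq 3$ or $F$ is $p$-special (Theorem \ref{upperp}). This answers the question completely when $\chr(F)=p\leq 3$. In the last section we find that the optimal bound for $q=n=3$ is $9$. Two questions are left open: whether the upper bound $q^{n-1}$ holds when $\chr(F)\neq p$, $q>p$ and $n\geq 3$, and whether the $p$-special hypothesis can always be dropped for odd $p$.

In characteristic $p$, both bounds come from a criterion for the divisibility of a symbol by $q$. In the other characteristics, we split the symbols of a given decomposition one at a time, and estimate the dimension of the resulting variety by means of connective Morava $K$-theory. The varieties used for splitting are taken from Rost's proof of his chain lemma \cite[\S\S3--4]{HW}. The use of cobordism follows the degree formulas of Rost \cite{Rost} and Levine--Morel \cite{LM}, and the device of discarding the subvarieties that split a fixed symbol is akin to Vishik's isotropic theories \cite{Vishik}.

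\section{Preliminaries}

Throughout, $p$ is a prime, $q=p^k$ with $k\geq 1$, and $m\geq 1$. We write $K_nF$ for the Milnor $K$-group of $F$, and refer to \cite[Chapters 7 and 9]{GS} for its basic properties. A symbol is an element $\{\alpha_1,\dots,\alpha_n\}$. Note that $0$ is a symbol, and so is the negative of a symbol. The symbol length of a class in $K_nF/p^mK_nF$ is the least $r$ for which it is represented by a sum of $r$ symbols. An extension $E/F$ \emph{splits} a symbol $\sigma$ if $\sigma_E\in pK_nE$. A field is \emph{$p$-special} if the degrees of its finite extensions are powers of $p$. Every field has a $p$-special extension which is a union of finite extensions of degree prime to $p$.

Multiplication by $q$ induces a map
$$\Shift\colon K_nF/p^mK_nF\longrightarrow K_nF/p^mqK_nF.$$
It is injective if $\chr(F)=p$, because $K_nF$ then has no $p$-torsion \cite{Izhboldin}. It is also injective if $\chr(F)\neq p$ and $F\supseteq\mu_{p^mq}$, by the norm residue theorem \cite{Voevodsky} in degrees $n-1$ and $n$. Whenever we use $\Shift$, one of these two conditions is assumed.

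Suppose that $\Shift(\omega)$ is represented by a symbol $\sigma$. Then $\sigma\in qK_nF$. If $\sigma$ is $q$ times a sum of $r$ symbols in $K_nF$, then $\omega$ has symbol length at most $r$. Conversely, if $\omega$ has symbol length at most $r$, then there are symbols $\sigma_i$ with
\begin{equation}\label{cong}
\sigma\equiv q(\sigma_1+\dots+\sigma_r)\pmod{pqK_nF}.
\end{equation}
Our lower bounds will be derived from \eqref{cong}, so they hold for all $m$ at once.

We use three standard facts.
\begin{itemize}
\item A finite extension $E/F$ has a norm map $N_{E/F}\colon K_nE\to K_nF$, with $N_{E/F}(\xi_E)=[E:F]\xi$. Hence a nonsplit symbol is not split by an extension of degree prime to $p$.
\item A discrete valuation on $F$ with residue field $\overline F$ has a residue map $\partial\colon K_nF\to K_{n-1}\overline F$. Each uniformizer $\pi$ gives a ring homomorphism $\spe_\pi\colon K_*F\to K_*\overline F$ sending $\{u\pi^i\}$ to $\{\overline u\}$ for units $u$, and so sending symbols to symbols. It follows that a symbol over $F$ which is split by the function field of a smooth $F$-variety is split by all its residue fields.
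\item If the generic fibre of a projective scheme over a regular integral base has a zero-cycle of degree prime to $p$, then so does every fibre. Indeed, one reduces to a discrete valuation ring and takes the closure of the cycle.
\end{itemize}

\begin{lem}\label{steinberg}
Let $\alpha,\gamma_0,\dots,\gamma_{p-1}\in F^\times$ and $\beta=\gamma_0u_1^{\pm1}\cdots u_{p-1}^{\pm1}$, where each $u_j$ is nonzero and equal to $1$, $-\gamma_j\alpha$ or $1-\gamma_j\alpha$. Then $\{\alpha,\beta\}=\sum_{j=0}^{p-1}\{\gamma_j,w_j\}$ in $K_2F$ for some $w_j\in F^\times$.
\end{lem}

\begin{proof}
We have $\{\alpha,\gamma\}=\{\alpha,-\gamma\alpha\}=\{\gamma,\alpha^{-1}\}$ and $\{\alpha,1-\gamma\alpha\}=\{\gamma,(1-\gamma\alpha)^{-1}\}$.
\end{proof}

\section{Symbol Length in $K_nF/p^mK_nF$ when $\chr(F)=p$}

In this section $\chr(F)=p$. Recall that $\alpha_1,\dots,\alpha_n$ are $p$-independent in $F$ if $[F^p(\alpha_1,\dots,\alpha_n):F^p]=p^n$. In that case the monomials in the $\alpha_i$ with exponents less than $q$ are linearly independent over $F^q$. Moreover, $\{\alpha_1,\dots,\alpha_n\}$ is then nonsplit, since its differential symbol is nonzero.

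The number $\delta_t$ below is a variant of Weil's order of inseparability.

\begin{lem}\label{criterion}
Let $\sigma=\{\alpha_1,\dots,\alpha_n\}\in K_nF$. For $t=1,p,p^2,\dots$ put
$$\delta_t=\delta_t(F)=\frac{t^n}{[F^t(\alpha_1,\dots,\alpha_n):F^t]}.$$
Then $\sigma\in\delta_tK_nF$. Furthermore, $\sigma\in qK_nF$ if and only if $\delta_q\geq q$.
\end{lem}

\begin{proof}
Put $L_t=F(\alpha_1^{1/t},\dots,\alpha_n^{1/t})$ and $\xi_t=\{\alpha_1^{1/t},\dots,\alpha_n^{1/t}\}\in K_nL_t$. Then $[L_t:F]=t^n/\delta_t$ and $\sigma_{L_t}=t^n\xi_t$. Taking norms and using the absence of $p$-torsion, we get
\begin{equation}\label{norm}
\sigma=\delta_tN_{L_t/F}(\xi_t).
\end{equation}
This proves the first assertion and the ``if'' part of the second.

Suppose $\delta_q<q$. The number $\delta_q$ is the product of the $k$ integers $p^n/[L_{pt}:L_t]$ for $t=1,p,\dots,q/p$, so one of them is $1$. Fix such a $t$, and write $L=L_t$ and $\beta_i=\alpha_i^{1/t}$. The $\beta_i$ are $p$-independent in $L$. Since $L=F(\beta_1,\dots,\beta_n)$, they can be completed to a $p$-basis of $L$ by a subset $X$ of $F$. The field $B=L^t(X)$ lies in $F$ and contains the $\alpha_i$, and $L=B(\beta_1,\dots,\beta_n)$ has degree $t^n$ over $B$. The $\alpha_i$ are $p$-independent in $B$: for $t>1$ this is forced by the degree, and for $t=1$ we have $B=L$. Formula \eqref{norm} over $B$ gives
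$$N_{F/B}(N_{L/F}(\xi_t))=\{\alpha_1,\dots,\alpha_n\}\notin pK_nB.$$
Thus $N_{L/F}(\xi_t)\notin pK_nF$. As $\delta_t\leq\delta_q<q$ and $K_nF$ has no $p$-torsion, \eqref{norm} shows that $\sigma\notin qK_nF$.
\end{proof}

For the upper bound we impose the following condition, which holds for all fields when $p\leq 3$, and for $p$-special fields in general:
\begin{equation}\tag{$*$}
\text{$F$ has no field extension of degree $j$ with $1<j\leq p/2$.}
\end{equation}
Extensions of such degrees are separable, so $(*)$ is inherited by every field between $F^p$ and $F$.

\begin{lem}\label{onestep}
Suppose $F$ satisfies $(*)$. Let $F^p\subseteq E\subseteq F$ with $[E:F^p]\leq p^{n-j}$, where $j\geq 0$. Then every symbol in $K_nF$ with entries in $E$ is $p^j$ times a sum of $p^{j(n-1)}$ symbols.
\end{lem}

\begin{proof}
We claim that if $\alpha_1,\dots,\alpha_n$ are $p$-dependent in $F$, then $\{\alpha_1,\dots,\alpha_n\}$ is $p$ times a sum of $p^{n-1}$ symbols whose last $n-1$ entries lie in $F^p(\alpha_1,\dots,\alpha_n)$. The lemma follows from the claim by induction on $j$. Indeed, each new symbol has its entries in a field $E(x)$ with $x\in F$, and $[E(x):F^p]\leq p^{n-j+1}$.

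We prove the claim by induction on $n$. For $n=1$ it is clear. If $\alpha_1,\dots,\alpha_{n-1}$ are $p$-dependent, the induction hypothesis applies directly. Otherwise, put $C=F^p(\alpha_1,\dots,\alpha_{n-2})$ and $\alpha=\alpha_{n-1}$. Then $[C(\alpha):C]=p$ and $\alpha_n\in C(\alpha)$. By counting dimensions, there are $f,g\in C[T]$, not both zero, with
$$f(\alpha)=\alpha_ng(\alpha),\qquad \deg f\leq\lfloor p/2\rfloor,\qquad \deg g\leq\lfloor (p-1)/2\rfloor.$$
Both degrees are less than $p$, so $f(\alpha)$ and $g(\alpha)$ are nonzero. By $(*)$, $f$ and $g$ split over $C$, with at most $p-1$ linear factors in total. Lemma \ref{steinberg}, applied in $C(\alpha)$, gives $\{\alpha,\alpha_n\}=\sum_{i=0}^{p-1}\{\gamma_i,w_i\}$ with $\gamma_i\in C^\times$ and $w_i\in C(\alpha)^\times$. Now apply the induction hypothesis to the $p$ symbols $\{\alpha_1,\dots,\alpha_{n-2},\gamma_i\}$.
\end{proof}

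\begin{thm}\label{upperp}
Let $F$ be a field of characteristic $p$ satisfying $(*)$. Every symbol in $qK_nF$ is $q$ times a sum of $q^{n-1}$ symbols. Hence, if $\omega\in K_nF/p^mK_nF$ and $\Shift(\omega)\in K_nF/p^mqK_nF$ is a symbol, then $\omega$ has symbol length at most $q^{n-1}$.
\end{thm}

\begin{proof}
We use induction on $k$, for all such fields simultaneously. Let $\sigma=\{\alpha_1,\dots,\alpha_n\}\in qK_nF$, put $E=F^p(\alpha_1,\dots,\alpha_n)$, and write $[E:F^p]=p^{n-j}$. Since $\sigma$ is split, $j\geq 1$. If $j\geq k$, Lemma \ref{onestep} finishes the proof.

Suppose $j<k$ and put $t=q/p$. We have $E^t(\alpha_1,\dots,\alpha_n)=F^q(\alpha_1,\dots,\alpha_n)$ and $[E^t:F^q]=p^{n-j}$. Together with Lemma \ref{criterion}, this gives
$$\delta_t(E)=p^{-j}\delta_q(F)\geq p^{k-j}.$$
So $\{\alpha_1,\dots,\alpha_n\}\in p^{k-j}K_nE$. By induction it is $p^{k-j}$ times a sum of $p^{(k-j)(n-1)}$ symbols of $K_nE$. By Lemma \ref{onestep}, each of these becomes $p^j$ times a sum of $p^{j(n-1)}$ symbols in $K_nF$.
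\end{proof}

\begin{thm}\label{lowerp}
Let $F_0$ be a field of characteristic $p$ and $n\geq 2$. Take independent variables $\alpha_1,\dots,\alpha_{n-1}$ and $x_I$, where $I$ ranges over $\{0,\dots,q-1\}^{n-1}$. Let $F$ be any separable algebraic extension of the field they generate over $F_0$, and put
$$\alpha_n=\sum_Ix_I^q\alpha^I,\qquad\text{where }\alpha^I=\alpha_1^{i_1}\cdots\alpha_{n-1}^{i_{n-1}}.$$
Then $\sigma=\{\alpha_1,\dots,\alpha_n\}$ represents $\Shift(\omega)$ for a class $\omega\in K_nF/p^mK_nF$ of symbol length at least $q^{n-1}$. Equality holds if $F$ satisfies $(*)$.
\end{thm}

\begin{proof}
Since $\alpha_n\in F^q(\alpha_1,\dots,\alpha_{n-1})$, Lemma \ref{criterion} gives $\sigma\in qK_nF$, so $\omega$ exists. Suppose that \eqref{cong} holds. We construct fields $F=L_0\subseteq\dots\subseteq L_r$ with $[L_i:L_{i-1}]\leq p$, such that $L_i$ splits $\sigma_i$ and $\alpha_1,\dots,\alpha_{n-1}$ are $p$-independent in $L_i$.

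If $L_{i-1}$ splits $\sigma_i$, take $L_i=L_{i-1}$. Otherwise the $n$ entries of $\sigma_i$ are $p$-independent in $L_{i-1}$, by Lemma \ref{criterion}. One of them, say $g$, must then lie outside $L_{i-1}^p(\alpha_1,\dots,\alpha_{n-1})$. Take $L_i=L_{i-1}(g^{1/p})$. It splits $\sigma_i$, and $\alpha_1,\dots,\alpha_{n-1}$ remain $p$-independent because $L_i^p=L_{i-1}^p(g)$.

Put $L=L_r$ and $M=L^p(\alpha_1,\dots,\alpha_{n-1})$, so that $[M:F^p]\leq p^{r+n-1}$. By \eqref{cong}, $\sigma_L\in pqK_nL$. Lemma \ref{criterion} yields
$$[L^{pq}(\alpha_1,\dots,\alpha_n):L^{pq}]\leq(pq)^{n-1}=[L^{pq}(\alpha_1,\dots,\alpha_{n-1}):L^{pq}].$$
Hence $\alpha_n$ belongs to $L^{pq}(\alpha_1,\dots,\alpha_{n-1})=M^q(\alpha_1,\dots,\alpha_{n-1})$, that is, $\alpha_n=\sum_Iy_I^q\alpha^I$ with $y_I\in M$. The monomials $\alpha^I$ are linearly independent over $L^q$, so $x_I=y_I\in M$ for all $I$. But $\alpha_1,\dots,\alpha_{n-1}$ and the $x_I$ are $p$-independent in $F$. Therefore $r+n-1\geq q^{n-1}+n-1$. The last assertion follows from Theorem \ref{upperp}.
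\end{proof}

\begin{rem}\label{lift}
For $q=p$, this already gives the lower bound in characteristic $0$. Take $F$ separably closed in Theorem \ref{lowerp}. Let $\widetilde F\supseteq\mu_{p^{m+1}}$ be a complete discretely valued field of characteristic $0$ with residue field $F$, and lift $\alpha_1,\dots,\alpha_{n-1}$ to units $\widetilde\alpha_i$. For $i<n$, every nonzero $\beta\in F^p(\alpha_1,\dots,\alpha_i)$ lifts to a unit $\widetilde\beta$ for which $\{\widetilde\alpha_1,\dots,\widetilde\alpha_i,\widetilde\beta\}$ is split. For $i=0$, choose a $p$th power. For $i>0$, factor $\beta$ as in the proof of Lemma \ref{onestep}, lift the $\gamma_j$ by induction, and apply Lemma \ref{steinberg}. Thus $\sigma$ lifts to a symbol representing some $\Shift(\widetilde\omega)$. Since $\spe_\pi(\widetilde\omega)=\omega$, the symbol length of $\widetilde\omega$ is at least $p^{n-1}$.
\end{rem}

\section{Symbol Length in $K_nF/p^mK_nF$ when $\chr(F)\neq p$}

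In this section all fields have characteristic different from $p$.

We first recall a construction of Rost; see \cite[\S\S3--4]{HW}. Let $\alpha_1,\alpha_2,\dots\in F^\times$. We define smooth projective varieties $P_i$ and $W_i$, with line bundles $L_i$ and $M_i$ respectively, and sections $\Phi_i$ of $L_i^p$ and $\Psi_i$ of $M_i^p$. Start with a point $P_0$, the trivial bundle $L_0$ and $\Phi_0=1$. Let $W_i\to P_i$ be the bundle of rank one quotients of $\mathcal O\oplus L_i$, and let $(w,y)\colon\mathcal O\oplus L_i\to M_i$ be the universal quotient. Here and below, pull-backs are omitted from the notation. Put
\begin{gather*}
\Psi_i=w^p-\alpha_{i+1}y^p\Phi_i,\qquad P_{i+1}=P_i\times W_i^{p-1},\\
L_{i+1}=L_i\boxtimes M_i^{\boxtimes(p-1)},\qquad \Phi_{i+1}=\Phi_i\boxtimes\Psi_i^{\boxtimes(p-1)}.
\end{gather*}
Then $\dim P_i=p^i-1$ and $\dim W_i=p^i$. The varieties and the line bundles are defined over $\mathbb Z$, and only the sections depend on the $\alpha_j$. Let $H(\alpha_1,\dots,\alpha_{i+1})\subset W_i$ be the zero scheme of $\Psi_i$. It does not meet the locus $y=0$, so its dimension is at most $p^i-1$.

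Since $w$ and $y$ have no common zero, $c_1(M_i)^2=c_1(M_i)c_1(L_i)$ in the Chow ring. Hence $L_i$ and $M_i$ have the same top self-intersection number $\epsilon_i$. We have $\epsilon_0=1$ and
$$\epsilon_{i+1}=\frac{(p^{i+1}-1)!}{(p^i-1)!\,(p^i!)^{p-1}}\,\epsilon_i^p.$$
No carries occur when $p^i-1$ and $p-1$ copies of $p^i$ are added in base $p$. By Kummer's theorem, every $\epsilon_i$ is therefore prime to $p$.

The value of $\Phi_i$ or $\Psi_i$ at an $F$-point depends on a basis of the fibre, and is determined up to a factor in $F^{\times p}$. Let $D_i\subseteq F^\times$ be the set of all nonzero values of $\Phi_i$.

\begin{lem}\label{values}
\begin{enumerate}
\item Every $\beta\in D_i$ can be written as $x^p\beta'$, where $\{\alpha_1,\dots,\alpha_i,\beta'\}$ is $p$ times a sum of $p^i-1$ symbols. So $\{\alpha_1,\dots,\alpha_i,\beta\}$ is $p$ times a sum of $p^i$ symbols.
\item If $H(\alpha_1,\dots,\alpha_{i+1})$ has an $F$-point, then $\{\alpha_1,\dots,\alpha_{i+1}\}$ is $p$ times a sum of $p^i$ symbols.
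\item If $\Phi_i$ vanishes at an $F$-point, then $\{\alpha_1,\dots,\alpha_i\}$ is split.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $D_0=F^{\times p}$. A nonzero value of $\Psi_i$ is, up to a $p$th power, one of $1$, $1-\gamma\alpha_{i+1}$ and $-\gamma\alpha_{i+1}$ with $\gamma\in D_i$. So every $\beta\in D_{i+1}$ has the form in Lemma \ref{steinberg}, with $\alpha=\alpha_{i+1}$ and all $\gamma_j\in D_i$. Write $\gamma_0=x^p\gamma_0'$ by induction, and apply that lemma to $\beta'=\beta/x^p$. The number of symbols obtained is $(p^i-1)+(p-1)p^i=p^{i+1}-1$.

(2) and (3). If $\Phi_i$ vanishes at an $F$-point, then so does $\Psi_j$ for some $j<i$. In that case both assertions follow by induction from (2) for $j$. Otherwise $w$ and $y$ are both nonzero at any rational zero of $\Psi_i$. The existence of such a zero then gives $\alpha_{i+1}^{-1}\in D_i$, and (1) applies.
\end{proof}

Fix $n\geq 2$, and put $h=n-1$ and $d=p^h$. Over a perfect field $K$, connective Morava $K$-theory of height $h$ assigns to each quasi-projective scheme $V$ a graded module $A(V)=\bigoplus_{i\geq0}A_i(V)$ over $\Fp[v]$, where $v$ has degree $d-1$. It has push-forwards along projective morphisms, restrictions to open subschemes, and an operator $c_1(L)$ of degree $-1$ for each isomorphism class of line bundles $L$. These maps are $\Fp[v]$-linear and have the following properties.
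\begin{itemize}
\item[(A1)] $A(\operatorname{Spec}K)=\Fp[v]$, and $A(V)/vA(V)=\CH(V)/p$, compatibly with push-forwards and first Chern classes.
\item[(A2)] For $Z\subseteq V$ closed, $A(Z)\to A(V)\to A(V\setminus Z)\to0$ is exact.
\item[(A3)] The operators $c_1(L)$ commute with restrictions and satisfy the projection formula. Moreover, $c_1(\mathcal O)=0$ and $c_1(L^p)=v\,c_1(L)^d$.
\end{itemize}

Explicitly, $A(V)=\Omega_*(V)\otimes_{\mathbb L}\Fp[v]$, where $\mathbb L$ is the Lazard ring and $\mathbb L\to\Fp[v]$ classifies the Honda formal group law, whose $p$-series is $vx^d$. In characteristic $0$, $\Omega_*$ is algebraic cobordism, and the properties follow from its axioms and \cite[Theorems 3.2.7, 4.3.7 and 4.5.1]{LM}.

In characteristic $\ell>0$, we take for $\Omega_i(V)$ the Borel--Moore group $\MGL^{BM}_{2i,i}(V)[1/\ell]$; see \cite{Deglise} for its functoriality, Chern classes and long exact localization sequence. By \cite{Hoyois}, after $\ell$ is inverted, $\Omega_*(\operatorname{Spec}K)$ is $\mathbb L$, the quotient of $\MGL$ by the polynomial generators of $\mathbb L$ is the motivic cohomology spectrum, and $\MGL^{a,b}(U)=0$ for smooth $U$ if $a>2b$ or $a>b+\dim U$. Stratifying $V$ by smooth schemes, we get $\Omega_i(V)=0$ for $i<0$ and $\MGL^{BM}_{a,b}(V)[1/\ell]=0$ for $a<2b$. The last vanishing gives (A2). It also passes to the successive quotients of $\MGL$ by the generators, so forming these quotients commutes with taking the groups of bidegree $(2i,i)$. Borel--Moore motivic homology in that bidegree is $\CH_i(V)[1/\ell]$ by \cite[\S8]{CD}, and (A1) follows.

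For projective $V$, write $\deg\colon A(V)\to\Fp[v]$ for the push-forward to the point. For each integral $Z$, choose a lift $\langle Z\rangle\in A_{\dim Z}(Z)$ of its fundamental cycle. Property (A1) and the graded Nakayama lemma have two consequences.
\begin{itemize}
\item[(A4)] $A(V)$ is generated by the images of the $\langle Z\rangle$, for $Z\subseteq V$ integral and closed. In particular, $c_1(L)^j=0$ on $A(V)$ for $j>\dim V$.
\item[(A5)] If $Y$ is projective and has a zero-cycle of degree prime to $p$ over every residue field of $V$, then $A(V\times Y)\to A(V)$ is surjective, since it is so on $\CH/p$.
\end{itemize}

In characteristic $0$, the next proposition is essentially due to Rost; see \cite[\S3]{HW}. We need it in all characteristics different from $p$, and deduce it from the existence of norm varieties. This is the following theorem (\cite[Theorem 1.21]{SJ}, \cite[Theorem 0.7]{HW}). Over a field of characteristic $0$ containing $\mu_p$, every nonsplit symbol with $n\geq 2$ entries is split by the function field of a smooth projective geometrically integral variety of dimension $p^{n-1}-1$, which has a zero-cycle of degree prime to $p$ over every splitting field of the symbol. For $p=2$ one can take the quadric of a minimal Pfister neighbor.

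\begin{prop}\label{generic}
If $\{\alpha_1,\dots,\alpha_i\}\in pK_iF$, where $i\geq1$, then $H(\alpha_1,\dots,\alpha_i)$ has a zero-cycle of degree prime to $p$.
\end{prop}

\begin{proof}
The case $i=1$ is clear, so we may take $i=n$. Suppose first that $\chr(F)=0$. We may assume that $F\supseteq\mu_p$. Let $K=F(t_1,\dots,t_n)$ be a rational function field, $X$ a norm variety for $\{t_1,\dots,t_n\}$, and $H=H(t_1,\dots,t_n)\subset W_h$.

The bundle $M_h^p$ is trivial outside $H$. By (A2) and (A3), the class $c_1(M_h^p)\langle W_h\rangle$ comes from an element of $A_{d-1}(H)$, of degree $\epsilon_hv\neq0$. By Lemma \ref{values}(2) and (A5), this element lifts to some $\zeta\in A_{d-1}(H\times X)$. The closed points of $X$ split the symbol, so their degrees are divisible by $p$, and $\deg(vA_0(X))=0$. Hence $\zeta$ has nonzero image in $\CH_{d-1}(X)/p$. This means that $H$ has a zero-cycle of degree prime to $p$ over $K(X)$. It then has one over every residue field of $X$, and so over every extension of $K$ that splits $\{t_1,\dots,t_n\}$. One such extension is the rational function field $F(z_1,\dots,z_n)$, with $t_j=\alpha_jz_j^p$. Specializing all $z_j$ to $1$ gives the assertion.

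In positive characteristic, take a complete discrete valuation ring of characteristic $0$ with residue field $F$, and lift the $\alpha_j$ to units. The lifted symbol is split over the fraction field, because the units congruent to $1$ are $p$th powers. Apply the previous case and specialize the zero-cycle.
\end{proof}

Together with Lemma \ref{values}(2), this gives Matzri's bound \cite{Matzri}, without the assumption that the characteristic is $0$.

\begin{cor}\label{upper}
If $F$ is $p$-special, then every symbol in $pK_nF$ is $p$ times a sum of $p^{n-1}$ symbols.
\end{cor}

We turn to the lower bound. Let $F_0$ be algebraically closed, and let $K$ be the perfect closure of the rational function field $F_0(\alpha_1,\dots,\alpha_h)$. Iterated residues show that $\tau=\{\alpha_1,\dots,\alpha_h\}$ is nonsplit over that function field, and hence over $K$. Call a $K$-scheme \emph{negligible} if all its residue fields split $\tau$.

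\begin{lem}\label{negligible}
If $R$ is projective and negligible, then $\deg A(R)=0$.
\end{lem}

\begin{proof}
Put $Y=H(\alpha_1,\dots,\alpha_h)$. By Proposition \ref{generic} and (A5), $\deg A(R)\subseteq\deg A(Y)$. Let $Z\subseteq Y$ be integral and closed, so that $\dim Z\leq p^{h-1}-1<d-1$. If $\dim Z>0$, then $\Fp[v]$ is zero in degree $\dim Z$. If $Z$ is a point, it splits $\tau$ by Lemma \ref{values}(2), so its degree is divisible by $p$. In both cases $\deg\langle Z\rangle=0$, and (A4) applies.
\end{proof}

By a \emph{$q$-frame} we mean a quadruple $(V,L,s,\beta)$ in which
\begin{itemize}
\item $V$ is an integral projective $K$-scheme of dimension $q^h-1$;
\item $L$ is a line bundle on $V$ whose top self-intersection number is prime to $p$;
\item $s$ is a nonzero rational section of $L$ and $\beta\in K(V)^\times$, such that $\beta s^q$ is regular and nowhere zero outside a negligible closed subset of $V$.
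\end{itemize}

The next lemma is the main step. Splitting one symbol raises the dimension by at most $d-1$, whereas extracting a $p$th root of $L$ multiplies it by at least $d$.

\begin{lem}\label{key}
Let $(V,L,s,\beta)$ be a $q$-frame and put $e=q^h$. Suppose that there are symbols $\sigma_1,\dots,\sigma_r$ with
$$\tau\cdot\{\beta\}\equiv q(\sigma_1+\dots+\sigma_r)\pmod{pqK_nK(V)}.$$
Then $r\geq e-1$. If $r=e-1$, there are a smooth integral projective $K$-scheme $V'$ of dimension $d(e-1)$, a surjective morphism $V'\to V$, and a line bundle $L'$ on $V'$ with a nonzero rational section $s'$, such that
\begin{enumerate}
\item the top self-intersection number of $L'$ is prime to $p$;
\item $\beta (s')^{pq}$ is regular and nowhere zero outside a negligible closed subset;
\item over $K(V')$, each $\sigma_i$ is $p$ times a sum of $d$ symbols.
\end{enumerate}
\end{lem}

\begin{proof}
For a projective scheme $Y$ over $V$, define
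$$\varphi\colon A(Y)\to\Fp[v],\qquad \varphi(\xi)=\deg\big(c_1(L)^{e-1}\xi\big).$$
By the projection formula, $\varphi$ is compatible with push-forwards over $V$. Call an integral $Y$ \emph{critical} if $\varphi$ is nonzero on $A(Y)$ but zero on $A(Z)$ for every closed $Z\subsetneq Y$. By (A4), every $Y$ on which $\varphi$ is nonzero contains a critical closed subscheme. Also by (A4), if $Y$ is critical, then $\varphi(\xi)\neq0$ for every $\xi\in A_{\dim Y}(Y)$ with nonzero image in $\CH(Y)/p$. The scheme $V_0=V$ is critical.

We construct surjective morphisms $V_r\to\dots\to V_0$ between critical schemes, such that $\dim V_i\leq\dim V_{i-1}+d-1$ and $\sigma_i$ is $p$ times a sum of $d$ symbols over $K(V_i)$. Given $Y=V_{i-1}$, choose a dense open $U\subseteq Y$ on which the entries of $\sigma_i$ are units. Using these entries in the definition of $\Psi_h$, we get a section of $M_h^p$ on $U\times W_h$. Let $T\subseteq Y\times W_h$ be the union of its zero locus and $(Y\setminus U)\times W_h$. This is a closed subset outside which $M_h^p$ is trivial, so the class
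$$\zeta=c_1(M_h^p)\langle Y\times W_h\rangle=v\,c_1(M_h)^d\langle Y\times W_h\rangle$$
comes from $A(T)$. The push-forward of $\zeta$ to $Y$ is $v$ times a homogeneous lift of $\epsilon_h[Y]$. As $Y$ is critical, $\varphi(\zeta)\neq0$. Therefore $T$ contains a critical closed subscheme $V_i$. The map $\varphi$ is nonzero on the image of $V_i$ in $Y$, so this image is all of $Y$. The generic fibre of $V_i\to Y$ lies in the scheme $H$ formed with the entries of $\sigma_i$, whose dimension is at most $d-1$. This gives the dimension bound, and Lemma \ref{values}(2) gives the assertion about $\sigma_i$.

We now use Gabber's theorem \cite[Theorem 2.1]{IT}. Over our perfect field $K$, it says that an integral projective scheme has a smooth integral projective alteration of degree prime to $p$, in which the preimage of a given proper closed subset is the support of a strict normal crossings divisor. It provides such an alteration $V'\to V_r$ on which all components of $\operatorname{div}(s)$ are smooth. Since $V_r$ is critical, $\varphi\langle V'\rangle\neq0$. Moreover, $\tau\cdot\{\beta\}\in pqK_nK(V')$ and
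\begin{equation}\label{dimension}
\dim V'\leq e-1+r(d-1).
\end{equation}

Let $Z\subset V'$ be a component of $\operatorname{div}(s)$ that is not negligible. Since $Z$ is smooth, $K(Z)$ does not split $\tau$. So $\beta s^q$ is invertible at the generic point of $Z$, and $\ord_Z(\beta)=-q\ord_Z(s)$. The residue of $\tau\cdot\{\beta\}$ along $Z$ gives
$$q\ord_Z(s)\,\tau\in pqK_hK(Z).$$
Multiplication by $q$ embeds $K_hK(Z)/p$ into $K_hK(Z)/pq$, because $K\supseteq\mu_{pq}$. Hence $p$ divides $\ord_Z(s)$. We can thus write $\operatorname{div}(s)=pD+D'$, where the support $R$ of $D'$ is negligible. Let $L'=\mathcal O(D)$, and let $s'$ be its rational section with divisor $D$.

Outside $R$ we have $L\cong(L')^p$. By (A2) and (A3), the difference
$$c_1(L)^{e-1}\langle V'\rangle-v^{e-1}c_1(L')^{d(e-1)}\langle V'\rangle$$
comes from $A(R)$, and so has degree zero by Lemma \ref{negligible}. Consequently,
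\begin{equation}\label{nonzero}
v^{e-1}\deg\big(c_1(L')^{d(e-1)}\langle V'\rangle\big)=\varphi\langle V'\rangle\neq0.
\end{equation}
This forces $\dim V'\geq d(e-1)$. Comparing with \eqref{dimension}, we get $r\geq e-1$.

If $r=e-1$, then $\dim V'=d(e-1)$, and \eqref{nonzero} is assertion (1). The divisors of $\beta(s')^{pq}$ and $\beta s^q$ differ by $qD'$, which gives (2). Assertion (3) holds by construction.
\end{proof}

\begin{lem}\label{frames}
For every $q$, there is a $q$-frame $(V,L,s,\beta)$ with $V$ smooth, such that $\tau\cdot\{\beta\}$ is $q$ times a sum of $q^h-1$ symbols in $K_nK(V)$.
\end{lem}

\begin{proof}
By Lemma \ref{values}(3), the zero locus of $\Phi_h$ in $P_h$ is negligible. Apply Lemma \ref{values}(1) at the generic point of $P_h$. It gives a rational section $s_0$ of $L_h$ such that, for $\beta_0=\Phi_h/s_0^p$, the symbol $\tau\cdot\{\beta_0\}$ is $p$ times a sum of $d-1$ symbols. So $(P_h,L_h,s_0,\beta_0)$ settles the case $q=p$.

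Suppose that $(V,L,s,\beta)$ works for $q$, and put $e=q^h$. Take $V'$, $L'$ and $s'$ from Lemma \ref{key}, and consider
$$(V'\times P_h,\ L'\boxtimes L_h,\ s'\boxtimes s_0,\ \beta\beta_0^q).$$
The dimension is $d(e-1)+d-1=de-1=(pq)^h-1$. The top self-intersection number is that of $L'$ multiplied by $\binom{de-1}{d-1}\epsilon_h$, which is prime to $p$ by Kummer's theorem. The relevant section is $\beta(s')^{pq}\boxtimes\Phi_h^q$. Hence this is a $pq$-frame. By Lemma \ref{key}(3), the symbol $\tau\cdot\{\beta\beta_0^q\}=\tau\cdot\{\beta\}+q\,\tau\cdot\{\beta_0\}$ is $pq$ times a sum of $d(e-1)+d-1$ symbols.
\end{proof}

\begin{thm}\label{lower}
Let $F_0$ be an algebraically closed field of characteristic different from $p$, and let $n\geq2$. There are a field $F\supseteq F_0$ and a class $\omega\in K_nF/p^mK_nF$ such that $\Shift(\omega)\in K_nF/p^mqK_nF$ is a symbol, and $\omega$ has symbol length exactly $q^{n-1}$ over every finite extension of $F$ of degree prime to $p$.
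\end{thm}

\begin{proof}
Take $(V,L,s,\beta)$ from Lemma \ref{frames}. Let $F=K(V)(x)$ for a new variable $x$, and put
$$\sigma=\tau\cdot\{x^q\beta\}=q\,\tau\cdot\{x\}+\tau\cdot\{\beta\}.$$
This symbol is $q$ times a sum of $q^h$ symbols. Let $\omega$ be the class of that sum.

Suppose that \eqref{cong} holds over an extension $F'/F$ of degree prime to $p$. The $x$-adic valuation of $F$ has an extension $\nu$ to $F'$ whose ramification index and residue degree are both prime to $p$. Normalize $\nu$ to have value group $\mathbb Z$, and let $E$ be its residue field. The smooth variety $V$ has a zero-cycle of degree prime to $p$, so $K(V)$ does not split $\tau$, and neither does $E$. Therefore
$$\partial(\sigma)=\pm q\,\nu(x)\,\tau\notin pqK_hE.$$
By \eqref{cong}, some $\sigma_i$, say $\sigma_r$, has a residue outside $pK_hE$. It thus has an entry $g$ with $\nu(g)$ prime to $p$. Choose an integer $j$ and $y\in (F')^\times$ such that $\pi=g^jy^p$ is a uniformizer. Then $j$ is prime to $p$ and $\spe_\pi\{\pi\}=0$, so $\spe_\pi(\sigma_r)\in pK_nE$. Writing $\spe_\pi\{x\}=\{u\}$, we obtain from \eqref{cong}
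$$\tau\cdot\{u^q\beta\}\equiv q\big(\spe_\pi(\sigma_1)+\dots+\spe_\pi(\sigma_{r-1})\big)\pmod{pqK_nE}.$$
Let $\widetilde V$ be the normalization of $V$ in $E$. Its degree over $V$ is prime to $p$, so $(\widetilde V,L,s/u,u^q\beta)$ is a $q$-frame. Lemma \ref{key} gives $r-1\geq q^h-1$.
\end{proof}

The following statement covers all characteristics, including $p$.

\begin{cor}\label{optimal}
Fix $m\geq1$, $n\geq2$ and a characteristic. Let $F$ range over the fields of that characteristic, with $F\supseteq\mu_{p^{m+1}}$ if it is not $p$. Consider the classes in $K_nF/p^mK_nF$ whose image in $K_nF/p^{m+1}K_nF$ is a symbol.
\begin{enumerate}
\item For $p=2$, their largest symbol length is exactly $2^{n-1}$.
\item For any $p$, their largest symbol length over $p$-special fields is exactly $p^{n-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
The upper bounds are \cite[Theorem 3.1]{Chapman}, Theorem \ref{upperp} and Corollary \ref{upper}. They are attained by the classes in Theorems \ref{lowerp} and \ref{lower}, extended to a $p$-special field which is a union of finite extensions of degree prime to $p$.
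\end{proof}

\section{Symbol Length in $K_3F/3^mK_3F$}

For $q=n=3$, the bound in \cite[Theorem 4.1]{Chapman} is $30$, and $15$ over quadratically closed fields; see also \cite{Matzri}. A short argument with reduced norms gives an upper bound which meets our lower bound, with no $p$-special hypothesis.

\begin{thm}
Suppose $\chr(F)\neq3$ and $F\supseteq\mu_{3^{m+1}}$. If $\omega\in K_3F/3^mK_3F$ becomes a symbol in $K_3F/3^{m+1}K_3F$, then its symbol length is at most $9$. This bound is optimal.
\end{thm}

\begin{proof}
Let $\sigma=\{\alpha_1,\alpha_2,\alpha_3\}$ represent $\Shift(\omega)$. We may assume that $\alpha_1$ is not a cube. Let $x,y$ be the standard generators of $B=(\alpha_1,\alpha_2)_{3,F}$, and let $N$ be the norm of the cubic extension $E=F(x)$ of $F$.

The subspace $F+Fx$ has dimension $2$ in the $3$-dimensional space $E$, so every element of $E^\times$ is a quotient of two of its elements. Since $N(a+bx)=a^3+\alpha_1b^3$, Lemma \ref{steinberg} shows that $\{\alpha_1,\gamma\}$ is $3$ times a sum of $3$ symbols for every $\gamma\in N(E^\times)$. If $B$ is a matrix algebra, then $\alpha_2\in N(E^\times)$, and we are done.

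Suppose $B$ is a division algebra. Since $\sigma$ is split, $\alpha_3$ is the reduced norm of some $z\in B^\times$ by \cite[Theorem 12.2]{MS}. The subspace $S=E+Ey$ has dimension $6$ in the $9$-dimensional space $B$, so $zS\cap S\neq0$. Thus $z=z_1z_2^{-1}$ with $z_1,z_2\in S$. The reduced norm of $a+by$, for $a,b\in E$, is $N(a)+\alpha_2N(b)$. By Lemma \ref{steinberg},
$$\sigma=\sum_{j=0}^2\{\alpha_1,\gamma_j,w_j\}\qquad\text{with }\gamma_j\in N(E^\times).$$
Hence $\sigma$ is $3$ times a sum of $9$ symbols. The bound is attained by Theorem \ref{lower}.
\end{proof}

\end{document}
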